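\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bfY}{\mathbf Y}
\newcommand{\bfU}{\mathbf U}
\newcommand{\bfV}{\mathbf V}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}
\newcommand{\sfS}{\mathsf S}
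\newcommand{\sfn}{\mathsf n}
\newcommand{\sfd}{\mathsf d}
\newcommand{\rmD}{\mathrm D}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}^+(d)}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A global semiflow for multi-dimensional\\ quasistatic viscoelasticity with\\
frame-indifferent, shear-thickening viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat quasistatic Kelvin--Voigt viscoelasticity at finite strain for a
clamped body in any space dimension, with frame-indifferent viscous stress and
without higher gradients. The stored energy is subject to no convexity or
growth condition, and the viscosity tensor may depend arbitrarily on the
strain. We show that every such model becomes globally well posed once a
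suitable isotropic shear-thickening stress is added. This stress is local and
frame-indifferent, and it vanishes below a strain rate that can be prescribed
arbitrarily. For large data, including all bi-Lipschitz deformations, there is
exactly one weak solution. It depends continuously on the data, is a
homeomorphism at all times, and is the unique curve of maximal slope. The proof
shows that the velocity is an Osgood continuous function of the deformation in
$H^1$. It rests on a BMO estimate for the stress that holds in every dimension.
\end{abstract}

\section{Introduction}

Let a viscoelastic body occupy a bounded domain $\Omega\subset\R^d$, $d\ge2$,
with smooth boundary. The body is clamped, so its deformation $y(t,X)$
satisfies $y(t,X)=X$ on $\partial\Omega$. We write $F=\nabla y$ and
$J=\det F>0$. Without inertia, the Kelvin--Voigt rheology gives the force
balance
\begin{equation}\label{eq:KV}
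 \Div\big(\rmD W(\nabla y)-G(X)+\partial_{\dot F}R(\nabla y,\nabla\dot y)\big)=0,
\end{equation}
where $W$ is the stored energy density, $G$ represents a dead load, and $R$ is
the dissipation density. Frame indifference forces $R$ to depend on $\dot F$
only through the rate of $C=F^\top F$, see \cite{Antman}. Equivalently, $R$ is
a function of $F$ and of the strain rate
\[
 e=\sym(\dot FF^{-1})=\tfrac12F^{-\top}\dot C\,F^{-1}.
\]
We study densities of the form
\begin{equation}\label{eq:R}
 R(F,\dot F)=J\Big(\tfrac12\,\bbD(F)e:e+\Psi(e)\Big),\qquad
 \rmD\Psi(e)=\beta(|e|)\,e .
\end{equation}
The first term is a general linear viscosity. For instance, the common choice
$\frac12|\dot C|^2$ corresponds to $\bbD(F)e=4J^{-1}FF^\top e\,FF^\top$. The
second term is a generalized Newtonian viscosity with a nondecreasing function
$\beta\ge0$. In the deformed configuration, \eqref{eq:KV} reads
\begin{equation}\label{eq:Cauchy}
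 \Div\sigma=0,\quad \sigma=T+\bbD(F)e+\beta(|e|)e,\quad
 T=J^{-1}\big(\rmD W(F)-G\big)F^\top .
\end{equation}
This is the gradient-flow equation for the functionals
\[
 \calE(y)=\int_\Omega\big(W(\nabla y)-G:\nabla y\big)\dd X,\qquad
 \calR(y,\dot y)=\int_\Omega R(\nabla y,\nabla\dot y)\dd X .
\]

The gradient-flow approach to \eqref{eq:KV} was proposed by Mielke, Ortner and
\c Seng\"ul \cite{MOS}, who carried it out for $d=1$; see also \cite{BS}. Still
for $d=1$, Mielke and Sumners \cite{MS} construct a global semiflow for
Bhattacharya-like viscosities, prove stability estimates for it, and identify
its orbits as weak solutions and curves of maximal slope. For $d\ge2$ a
large-data theory with frame-indifferent viscosity has long been missing, cf.\
\cite{BallOpen,MOS}. Classical solutions are known near equilibrium \cite{PF}
and for short times \cite{LM}, and measure-valued solutions are constructed in
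\cite{Dem}. The global weak solutions in \cite{FD,Tvedt} need viscous stresses
that are uniformly monotone in $\dot F$, which frame indifference excludes. The
remaining large-data results add higher gradients to the energy
\cite{FK,MR,Mach} or to the dissipation \cite{Roub}. The recent account in
\cite{BFHKM} records that, beyond one dimension, such terms are still needed
even for existence.

We obtain existence, uniqueness and stability without higher gradients.
Theorems \ref{th:Semiflow} and \ref{th:Char} give the following.

\begin{quote}\itshape
Let $W\in C^2$, $\bbD\in C^1$ and $G\in L^\infty$ be given, with
$W(F)-G:F$ bounded below and $\bbD(F)$ positive definite, and let $r_*>0$. Then
there is a smooth nondecreasing $\beta$, vanishing on $[0,r_*]$, such that
\eqref{eq:KV} has exactly one global weak solution for every initial
deformation in a class $\bfY$ containing all bi-Lipschitz deformations. These
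solutions form a semiflow on $\bfY$, depend continuously on the initial
deformation, and coincide with the curves of maximal slope.
\end{quote}

No convexity is required of $W$. It may have several wells, and it may blow up
at any rate as $\det F\to0$ or $|F|\to\infty$. One and the same $\beta$,
depending only on $\Omega$ and $r_*$, serves for all materials of at most
iterated exponential growth, among them those of Ogden and Hencky type. The
added stress has no effect on motions with $|e|\le r_*$. It is, however,
essential for the proof, and we claim nothing for $\beta\equiv0$. Stiffening the
viscosity at high strain rates in order to gain well-posedness is an idea of
Ladyzhenskaya \cite{Lady} for the Navier--Stokes equations.

There are two obstacles to uniqueness. First, the dissipation does not see
local rotations, so comparing two solutions produces terms in which the total
stress, or the vorticity, multiplies the difference of the deformation
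gradients. Neither factor is bounded. Yudovich's argument \cite{Yud} can replace
boundedness by a BMO bound. Secondly, BMO bounds for nonlinear systems in the
symmetric gradient rest on a regularity theory which is available in the plane
\cite{DKS} but not in general. We circumvent it through the shape of $\beta$,
which describes infinitely many saturating dashpots in series. Such a law is
almost Newtonian near an unbounded sequence of stress levels $M_j$, and seen
from a high level $M_j$ the problem has \emph{small} data.

The paper is organized as follows. Section \ref{se:Setting} introduces the
viscosity law, the state space $\bfY=\bigcup_\lambda\bfY_\lambda$, and the
convex problem that determines the velocity $\dot y=\bfV(y)$. Section
\ref{se:BMO} proves the small-data BMO estimate, up to the boundary, for a power
of the stress and for the velocity gradient. It uses an excess decay as in
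partial regularity theory \cite{Evans}, combined with linearization at large
values in the spirit of \cite{CE}. Section \ref{se:Osgood} contains the central
estimate: for nearby $y_1,y_2\in\bfY_\lambda$,
\[
 \|\nabla\bfV(y_1)-\nabla\bfV(y_2)\|_{L^2}\le
 \delta\,\log\tfrac1\delta\,\log\log\tfrac1\delta,\qquad
 \delta=\|\nabla y_1-\nabla y_2\|_{L^2}.
\]
Here the commutator theorem of \cite{CRW} removes the vorticity and supplies a
weighted Korn inequality. Section \ref{se:Flow} constructs and characterizes the
semiflow. As in \cite{MOS,MS}, the approximations are shown to be Cauchy, and no
compactness is used.

\section{Viscosity law, states and velocities}\label{se:Setting}

Let $\bbS$ be the space of symmetric $d\times d$ matrices, with the Frobenius
norm, and let $e(v)=\sym\nabla v$. Throughout we assume
\begin{equation}\label{eq:Ass}
\begin{aligned}
 &W\in C^2(\GL),\quad G\in L^\infty(\Omega;\R^{d\times d}),\quad
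 \inf_{X,F}\big(W(F)-G(X):F\big)>-\infty,\\
 &\bbD\in C^1(\GL;\mathrm{Lin}(\bbS))\ \text{ with $\bbD(F)$ symmetric and
 positive definite}.
\end{aligned}
\end{equation}
The model is frame-indifferent whenever $W$ and the quadratic part of $R$ are.
We measure strain by $h(F)=\max_{|a|=1}\big|\log|Fa|\big|$, whose sublevels in
$\GL$ are compact. Fix a nondecreasing function $\Theta(\varrho)\ge\ee^\varrho$
that bounds the norms and the Lipschitz constants of $W$, $T(X,\cdot)$, $\bbD$
and $\bbD^{-1}$ on $\{h\le\varrho\}$.

We use the following known results. By $[g]$ we denote the supremum of the mean
oscillation of $g$ over all balls contained in $\Omega$.
\begin{itemize}
\item[(T1)] For $u\in W_0^{1,p}(\Omega;\R^d)$, $1<p<\infty$, extended by zero,
 we have $\nabla u=\calK e(u)$, where $\calK$ is a matrix of linear combinations
 of second-order Riesz transforms. This gives Korn's inequality.
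\item[(T2)] Every $g$ with $[g]<\infty$ extends to $\R^d$ with BMO seminorm at
 most $C[g]$, see \cite{Jones}. By the John--Nirenberg inequality,
 $\|g\|_{L^q(\Omega)}\le Cq\,([g]+\|g\|_{L^1(\Omega)})$ for $1\le q<\infty$.
\item[(T3)] The commutator of a second-order Riesz transform with
 multiplication by $g$ has norm at most $C\|g\|_{\mathrm{BMO}}$ on
 $L^p(\R^d)$, $2\le p\le4$, see \cite{CRW}.
\item[(T4)] We have $\|g\|_{L^4(\Omega)}\le
 C(\|g^\#\|_{L^4(\Omega)}+\|g\|_{L^1(\Omega)})$, where $g^\#$ is the sharp
 maximal function over cubes contained in $\Omega$, see \cite{DRS}.
\item[(T5)] Let $k>d$, $y\in\id+W^{1,k}_0(\Omega;\R^d)$, $J>0$ a.e., and
 $J|F^{-1}|^k\in L^1$. Then $y$ is a homeomorphism of $\overline\Omega$,
 $y^{-1}\in W^{1,k}$, $\nabla(y^{-1})=F^{-1}\circ y^{-1}$, and the change of
 variables formula holds, see \cite{BallInv}.
\end{itemize}

\subsection{The viscosity law}

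Fix a smooth concave $\eta:{[0,\infty[}\to{[0,1[}$ with $\eta(0)=0$ that is
linear on $[0,1]$ and equals $1-1/\log s$ for large $s$. Then
\begin{equation}\label{eq:eta}
 \eta(s)\le C\min\{1,s\},\quad
 \frac1{C(1{+}s)\log^2(3{+}s)}\le\eta'(s)\le\frac{\eta(s)}s,\quad
 s^2|\eta''(s)|\le C\eta(s).
\end{equation}
Let $A\ge4$. Its value depends only on $\Omega$ and is fixed in \eqref{eq:A}.
Choose numbers $M_j$ with
\begin{equation}\label{eq:Mj}
 M_0\ge A^2,\qquad M_{j+1}\ge\ee^{M_j}\ \text{ for all }j,\qquad
 \Theta(A^{2j})\le M_{j-1}\ \text{ for all large }j .
\end{equation}
In particular $M_j\ge A^{2j+2}$. If $\Theta$ is eventually bounded by an
iterated exponential, then $M_0=A^2$ and $M_{j+1}=\ee^{M_j}$ is a possible
choice. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on
${]{-}\infty,\frac12]}$ and $\chi=1$ on ${[1,\infty[}$. We define
\begin{equation}\label{eq:beta}
 \varphi(s)=\sum_{j=0}^\infty A^j\eta\Big(\frac s{M_j}\Big),\quad
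 \beta(r)=\chi(r-r_*)\,\frac{\varphi^{-1}(r)}r,\quad
 \Psi(e)=\int_0^{|e|}\beta(r)\,r\dd r .
\end{equation}
Thus $\varphi(s)$ is the strain rate of a chain of dashpots under the stress
$s$. It is a smooth concave bijection of ${[0,\infty[}$. Hence $\beta$ is smooth
and nondecreasing, it vanishes on $[0,r_*]$, and $\Psi$ is convex.

\begin{definition}[Tame laws]
Let $c_0\ge1$, $\langle S\rangle=1+|S|$ and $\Lambda(S)=c_0\log^2(3+|S|)$. A
$C^2$ bijection $\Phi:\bbS\to\bbS$ with $\Phi(0)=0$ and symmetric derivative is
called \emph{$c_0$-tame} if, for all $S\in\bbS$,
\[
 |\Phi(S)|\le\Lambda(S),\quad
 \frac1{\Lambda(S)\langle S\rangle}\le\rmD\Phi(S)\le
 \frac{\Lambda(S)}{\langle S\rangle},\quad
 |\rmD^2\Phi(S)|\le\frac{\Lambda(S)}{\langle S\rangle^2}.
\]
\end{definition}

\begin{lemma}[Rescaled laws]\label{le:Rescale}
There is $c_0$, depending only on $d$, $\eta$ and $\chi$, such that for each $j$
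there is a $c_0$-tame map $\Phi_j(S)=\varphi_j(|S|)S/|S|$ with
\[
 \varphi_j(s)=A^{-j}\varphi(M_js)\quad\text{for }s\ge A^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $m_i=M_i/M_j$. Split $A^{-j}\varphi(M_js)=\sum_iA^{i-j}\eta(s/m_i)$ into
the sum $\varphi^+$ over $i\ge j$ and the sum $\varphi^-$ over $i<j$. We set
$\varphi_j=\varphi^++\psi$ with $\psi(s)=\chi(\sqrt A\,s)\varphi^-(s)$.

For $i>j$ we have $\log m_i\ge M_{i-1}/2\ge A^{2i}/2$ and
\[
 \min\{1,s/m_i\}\le\min\{s,\log(3{+}s)\}/\log m_i .
\]
Hence $\varphi^+(s)\le C\min\{s,\log(3{+}s)\}$. Moreover, $\varphi^+$ is linear
on $[0,1]$, and \eqref{eq:eta} gives
$s(\varphi^\pm)'+s^2|(\varphi^\pm)''|\le C\varphi^\pm$. Since
$\varphi^-\le2/A$ and $\psi$ vanishes for $s^2\le1/(4A)$, we also have
\[
 \psi+s|\psi'|+s^2|\psi''|\le C\min\{1,s^2\}.
\]
Finally, $\varphi_j'\ge\eta'$ and $\varphi_j/s\ge\eta'$. The eigenvalues of
$\rmD\Phi_j$ are $\varphi_j'$ and $\varphi_j/s$, and
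$|\rmD^2\Phi_j|\le C(|\varphi_j''|+|\varphi_j'-\varphi_j/s|/s)$. So $\Phi_j$ is
tame, with a constant independent of $j$, $A$ and $(M_i)$.
\end{proof}

The lemma implies $\varphi(s)\le C\log^2(3+s)$ and $\varphi(M_j)\le CA^j$.
Therefore there are constants $C_k$ and $c_1$ such that, for all $k$ and $j$,
\begin{equation}\label{eq:PsiGrowth}
 \Psi(e)\ge|e|^k-C_k,\qquad\text{and}\qquad
 \Psi(e)\ge M_{j+1}\ \text{ if }|e|\ge c_1A^j .
\end{equation}

\subsection{The state space}

A \emph{deformation} is a homeomorphism $y$ of $\overline\Omega$ with
$y-\id\in H_0^1(\Omega;\R^d)$ and $\det\nabla y>0$ a.e. For $\lambda\ge1$ we set
\[
 \bfY_\lambda=\Big\{y\text{ deformation}\ \Big|\
 \big|\{h(\nabla y)>\lambda A^j\}\big|\le\lambda/M_j\text{ for all }j\ge0\Big\},
 \qquad\bfY=\bigcup_{\lambda\ge1}\bfY_\lambda .
\]
Every bi-Lipschitz deformation belongs to $\bfY$. The sets $\bfY_\lambda$ take
the place of the energy sublevels in \cite{MS}. For $y\in\bfY$ we introduce the
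spatial fields $T_y=T(\cdot,\nabla y)\circ y^{-1}$ and
$\bbD_y=\bbD(\nabla y)\circ y^{-1}$.

\begin{lemma}[Properties of $\bfY_\lambda$]\label{le:Y}
For $k<\infty$ and $y\in\bfY_\lambda$, the $L^k$ norms of
$\Theta(h(\nabla y))$, $T_y$, $\bbD_y$, $\bbD_y^{-1}$, $\nabla y$ and
$\nabla(y^{-1})$ are bounded by a constant $C(k,\lambda)$. The set
$\bfY_\lambda$ is closed in $H^1$, and $y\mapsto(T_y,\bbD_y)$ is continuous from
$\bfY_\lambda$ to $L^2$.
\end{lemma}

\begin{proof}
For large $j$ we have $\Theta(\lambda A^{j+1})\le M_{j-1}$, and
$\sum_jM_{j-1}^k/M_j<\infty$. This bounds $\Theta(h(\nabla y))$ in $L^k$. The
other bounds follow from (T5) and H\"older's inequality.

Let $y_n\in\bfY_\lambda$ converge to $y$ in $H^1$. We may assume
$\nabla y_n\to\nabla y$ a.e. As the sublevels of $h$ are compact, Fatou's lemma
shows that $\det\nabla y>0$ a.e.\ and that $y$ inherits the defining
inequalities. So $y\in\bfY_\lambda$ by (T5). By equicontinuity, $y_n$ and
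$y_n^{-1}$ converge uniformly. By Vitali's theorem, $T(\cdot,\nabla y_n)$ and
$\bbD(\nabla y_n)$ converge in $L^4$. The operators $g\mapsto g\circ y_n^{-1}$
are uniformly bounded from $L^4$ to $L^2$ and converge on continuous $g$. This
proves the last claim.
\end{proof}

In particular, composition with $y\in\bfY$ or with $y^{-1}$ maps $W_0^{1,p}$
into $W_0^{1,\tilde p}$ for $1\le\tilde p<p$, and the chain rule for gradients
holds. Both facts follow by smooth approximation.

We call a curve $y\in\mathrm{AC}([0,t_*];H^1)$ \emph{admissible} if every
$y(t)$ is a deformation, $y(0)\in\bfY$, and
$\int_0^{t_*}\calR(y,\dot y)\dd t<\infty$. A curve on a half-open interval
${[0,t_1[}$ is admissible if it is so on each $[0,t_*]$ with $t_*<t_1$. The
spatial velocities will lie in
\[
 \bfU=\Big\{v\in H_0^1(\Omega;\R^d)\ \Big|\ \int_\Omega\Psi(e(v))\dd x<\infty\Big\}
 \ \subset\ \bigcap_{k<\infty}W_0^{1,k}.
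\]

\begin{lemma}[Invariance and chain rule]\label{le:Inv}
Let $y$ be admissible on $[0,t_*]$, with $y(0)\in\bfY_\lambda$ and
$\int_0^{t_*}\calR(y,\dot y)\dd t\le E$. Then $y(t)\in\bfY_{\lambda'}$ for all
$t$, where $\lambda'$ depends only on $\lambda$, $t_*$ and $E$. Moreover,
$v=\dot y\circ y^{-1}\in\bfU$ for a.a.\ $t$, the energy is absolutely
continuous, and
\[
 \frac{\mathrm d}{\mathrm dt}\calE(y)=\int_\Omega T_y:\nabla v\dd x .
\]
\end{lemma}

\begin{proof}
For a.a.\ $X$ the curve $F(\cdot,X)$ is absolutely continuous. As long as it
stays in $\GL$, the identity $\partial_t|Fa|^2=2Fa\cdot eFa$ gives
$|\partial_th(F)|\le|e|$. Convexity of $\Psi$ and \eqref{eq:PsiGrowth} give
\[
 |e|\le c_1A^j\big(1+\Psi(e)/M_{j+1}\big).
\]
Put $\lambda_1=\lambda+c_1(t_*+1)$. Suppose that $h(F(0,X))\le\lambda A^j$ and
that $h(F(\cdot,X))$ first reaches $\lambda_1A^j$ at a time $t_1\le t_*$. Then
$\int_0^{t_1}\Psi(e)\dd t\ge M_{j+1}$, while $J\ge\exp(-d\lambda_1A^j)$ on
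$[0,t_1]$. Consequently
\[
 \Big|\Big\{\sup_th(F(t,\cdot))>\lambda_1A^j\Big\}\Big|
 \le\frac\lambda{M_j}+\frac{E\exp(d\lambda_1A^j)}{M_{j+1}}\le\frac{\lambda'}{M_j}
\]
for a suitable $\lambda'\ge\lambda_1$, by \eqref{eq:Mj}.

Now $v\in W_0^{1,3/2}$ with $(\nabla v)\circ y=\dot FF^{-1}$, so (T1) and
\eqref{eq:PsiGrowth} give $v\in\bfU$. For a.a.\ $X$ the curve $F(\cdot,X)$ stays
in a compact subset of $\GL$, so that
$\partial_t(W(F)-G:F)=JT:\dot FF^{-1}$. The right-hand side is integrable over
$[0,t_*]\times\Omega$ by Lemma \ref{le:Y}, and the formula follows.
\end{proof}

\subsection{The velocity problem}

Let $T$ and $\bbD$ be spatial fields, with $\bbD$ symmetric and positive
definite and with $T,\bbD,\bbD^{-1}\in L^k$ for all $k<\infty$. For $v\in\bfU$
and $e=e(v)$ we put
\[
 \calJ(v)=\int_\Omega\Big(\tfrac12\bbD e:e+\Psi(e)+T:\nabla v\Big)\dd x,\qquad
 \sigma=T+\bbD e+\rmD\Psi(e).
\]

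\begin{lemma}[Minimizers of $\calJ$]\label{le:J}\mbox{}
\begin{enumerate}
\item[(a)] Each $u\in\bfU$ is the limit in all $W^{1,k}$ of fields
 $u_n\in C_c^\infty(\Omega)$ for which $\Psi(e(u_n))$ is equi-integrable. In
 particular $\calJ(u_n)\to\calJ(u)$.
\item[(b)] $\calJ$ has a unique minimizer. A field $v\in\bfU$ is the minimizer
 if and only if $\beta(|e|)|e|^2\in L^1$ and $\Div\sigma=0$ in distributions.
 In that case
 \begin{equation}\label{eq:Test}
  \int_\Omega\sigma:\nabla(\xi u+\psi)\dd x=0
 \end{equation}
 for all $u\in\bfU$, $\xi\in C^\infty(\overline\Omega)$, and Lipschitz $\psi$
 vanishing on $\partial\Omega$.
\item[(c)] If $v$ is the minimizer and $\calJ(u)\le\calJ(v)+\kappa$ with
 $0\le\kappa\le1$, then $\|\nabla u\|_{L^k}\le C_k$ and
 $\|\nabla(u-v)\|_{L^4}\le C\kappa^{1/14}$. The constants depend on the fields
 only through bounds for $\|T\|_{L^2}$ and $\|\bbD^{-1}\|_{L^1}$.
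\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extended by zero, $u$ is continuous on $\R^d$. Take a finite smooth
partition of unity $(\xi_i)$ near $\overline\Omega$, and vectors $a_i$, such
that $u_t=\sum_i(\xi_iu)(\cdot+ta_i)$ has compact support in $\Omega$ for small
$t>0$. Then $e(u_t)=\sum_i(\xi_ie(u))(\cdot+ta_i)+o(1)$ and
$\sum_i\xi_i(\cdot+ta_i)=1+o(1)$, uniformly on $\Omega$. Since $\Psi$ is convex
and vanishes near $0$, for each $\vartheta<1$ and all small $t$ we obtain
\[
 \Psi(\vartheta e(u_t))\le\sum_i\Psi(e(u))(\cdot+ta_i).
\]
Now mollify $\vartheta u_t$, apply Jensen's inequality, and let $\vartheta\to1$
and $t\to0$.

(b) The functional is strictly convex and lower semicontinuous, and it is
coercive on $H_0^1$ by \eqref{eq:PsiGrowth}. Let $v$ be the minimizer and
$\phi\in C_c^\infty$. Differentiating $\calJ(v+t(\phi-v))$ at $t=0^+$, with
monotone convergence for the $\Psi$ term, gives
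$\int\sigma:\nabla(\phi-v)\ge0$. For $\phi=0$ this shows
$\beta(|e|)|e|^2\in L^1$, and hence $\sigma\in L^1$. Scaling $\phi$ then gives
$\Div\sigma=0$.

Conversely, let $v$ have these two properties, and let $u_n$ be as in (a).
Young's inequality gives
$|\rmD\Psi(e):e(u_n)|\le\beta(|e|)|e|^2+\Psi(e(u_n))$. So Vitali's theorem
allows us to pass to the limit in $\int\sigma:\nabla(\xi u_n)=0$. The test
function $\psi$ is allowed because $\sigma\in L^1$. This proves
\eqref{eq:Test}, and minimality follows by convexity.

(c) The first bound follows from $\calJ(u)\le1$, \eqref{eq:PsiGrowth} and (T1).
Comparison with $(u+v)/2$ gives $\int\bbD e(u{-}v):e(u{-}v)\le4\kappa$, so
$\|e(u-v)\|_{L^1}\le C\sqrt\kappa$. We interpolate with $L^8$ and use (T1).
\end{proof}

For $y\in\bfY$ let $\calJ_y$ be the functional with the fields $(T_y,\bbD_y)$,
let $v[y]$ be its minimizer, and let $\sigma[y]$ be the associated stress. The
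\emph{material velocity} is
\[
 \bfV(y)=v[y]\circ y .
\]
By Lemmas \ref{le:Y} and \ref{le:J}, $\bfV(\bfY_\lambda)$ is bounded in every
$W_0^{1,k}$, and $y\mapsto\min\calJ_y$ is continuous on $\bfY_\lambda$.

\section{Bounded mean oscillation of the stress}\label{se:BMO}

In this section constants depend only on $\Omega$ and $c_0$.

\begin{theorem}[Stress estimate for small forcing]\label{th:BMO}
There are $\eps_0\in{]0,1]}$ and $C$ with the following property. Let $\Phi$ be
$c_0$-tame, $v\in\bigcap_kW_0^{1,k}$, $e=e(v)$ and $S=\Phi^{-1}(e)$, with
$|S|(1+|e|)\in L^1$. Let $f$ be a matrix field with $|f|\le\eps_0(1+|e|)$, and
assume
\begin{equation}\label{eq:Small}
 \int_\Omega(S+f):\nabla(\xi v+\psi)\dd x=0
\end{equation}
for all $\xi$ and $\psi$ as in \eqref{eq:Test}. Then
$b=\langle S\rangle^{1/4}$ satisfies
\[
 [b]+[b^3]+[\nabla v]\le C,\qquad
 \|b^3\|_{L^q}+\|\nabla v\|_{L^q}\le Cq\quad\text{for }1\le q<\infty .
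\]
\end{theorem}

The stress need not stay small. We show that on every ball its oscillation is
small \emph{relative to its size}, so that the equation can always be
linearized.

\subsection{Propagation of flatness}

For a reference stress $S_0\in\bbS$ we write
\[
 s=\langle S_0\rangle,\quad U=\frac{S-S_0}s,\quad g=\Phi(S)-\Phi(S_0),\quad
 \bbL=s\,\rmD\Phi(S_0),\quad\sfn(U)=\min\{|U|,|U|^2\}.
\]
The notation $a_1\preceq a_2$ means $a_1\le(C\Lambda(S_0))^Ca_2$. Thus it hides
only powers of $\log(2+s)$. We have $1/\Lambda(S_0)\le\bbL\le\Lambda(S_0)$ and,
for all $S\in\bbS$,
\begin{equation}\label{eq:Point}
 \sfn(U)\preceq U:g,\qquad |g|^2+|g|^{d+1}+|U-\bbL^{-1}g|\preceq\sfn(U).
\end{equation}
For $|U|\le\frac12$ this is Taylor's formula. For larger $U$, the first bound
follows from monotonicity of $\Phi$ along the ray in direction $U$, and the
second from $|g|\preceq\log^2(3+|U|)$.

\begin{definition}[Flat balls]
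Let $B_r(x_0)$ be either contained in $\Omega$ or centred on $\partial\Omega$.
It is \emph{$(\kappa,\gamma)$-flat with reference $S_0$} if
\[
 r^{-d}\int_{B_r(x_0)\cap\Omega}\sfn(U)\dd x\le\kappa^2s^{-2\gamma}.
\]
If $x_0\in\partial\Omega$, we require in addition that $r\le\kappa^2/s$ and that
$\Phi(S_0)=\sym(a\otimes\nu)$ for some $a\in\R^d$, where $\nu$ is the inner
normal at $x_0$.
\end{definition}

\begin{lemma}[Flatness is inherited]\label{le:Flat}
Let $\gamma\in{[\frac12,1[}$, let $\kappa$ be sufficiently small depending on
$\gamma$, and let $\eps_0\le\kappa^2$. If $B_r(x_0)$ is $(\kappa,\gamma)$-flat
with reference $S_0$, then $B_{\theta r}(x_0)$ is $(\kappa,\gamma)$-flat with
some reference $S_1$. Here $\theta\le\frac14$ and $1/\theta\preceq1$, with
constants independent of $\kappa$.
\end{lemma}

\begin{proof}
Put $\tau=\kappa s^{-\gamma}$, $\alpha=\kappa s^{\gamma-1}$ and
$\mu=\alpha^{1/(d+1)}$. Then $\tau\le\alpha\le\mu$ and
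$\kappa^2/s=\tau\alpha$. Every quantity $\preceq\mu$ tends to zero as
$\kappa\to0$, uniformly in $S_0$. We rescale $B_r(x_0)$ to $B_1(0)$, keeping
$\nabla v$ and $S$ unchanged, and write $\Omega'$ for the image of
$B_r(x_0)\cap\Omega$.

\emph{Step 1. Subtracting the reference flow.} In the interior case let $w$ be
$v$ minus an affine map, chosen so that $e(w)=g$ and so that $w$ and the skew
part of $\nabla w$ have mean zero. In the boundary case let $w=v-a\,\sfd$, where
$\sfd$ is the distance to the rescaled boundary. There $|a|\preceq1$ and
$|\nabla\sfd-\nu|\le Cr\le C\tau\alpha$, and $w$ extends by zero to
$B_1\setminus\Omega'$, a set of measure at least $1/C$. In both cases
$|e(w)-g|\preceq\tau\alpha$. By \eqref{eq:Point}, Korn's inequality on $B_1$
with the exponents $2$ and $d+1$, and Morrey's inequality, we have on $\Omega'$
\begin{equation}\label{eq:w}
 \|w\|_{H^1}+\|U\|_{L^1}\preceq\tau,\qquad\|w\|_{L^\infty}\preceq\mu,\qquad
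 \|f/s\|_{L^2}\preceq\tau\alpha .
\end{equation}

\emph{Step 2. Linearization.} Equation \eqref{eq:Small} gives
$\Div(\bbL^{-1}e(w)+H)=0$ with $H=U+f/s-\bbL^{-1}e(w)$, and
$\|H\|_{L^1}\preceq\tau\alpha$ by \eqref{eq:Point}. Choose a domain $O$ with
$\Omega'\cap B_{3/4}\subset O\subset\Omega'$ that is smooth uniformly in $x_0$
and $r$. Write $w=w_0+w_1$ with $w_1\in H_0^1(O)$ and
$\Div\bbL^{-1}e(w_0)=0$ in $O$.

We use the $H^m$ estimates, up to the boundary, for this system with constant
coefficients. They come from finitely many energy estimates for difference
quotients, so their constants are polynomial in $|\bbL|$ and $|\bbL^{-1}|$.
First, they give
\[
 \|w_1\|_{H^1(O)}+\|w_0\|_{C^2(O\cap B_{2/3})}\preceq\tau .
\]
Secondly, the solution $\psi\in H_0^1(O)$ of $-\Div\bbL^{-1}e(\psi)=\zeta$
satisfies $\|\nabla\psi\|_{L^\infty}\preceq\|\zeta\|_{H^d}$. Hence
\[
 \int_Ow_1\cdot\zeta=\int_O\bbL^{-1}e(w):\nabla\psi=-\int_OH:\nabla\psi
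 \preceq\tau\alpha\,\|\zeta\|_{H^d}.
\]
Let $\zeta$ be the mollification at scale $\mu$ of $w_1$, extended by zero. Then
$\|\zeta\|_{H^d}\le C\mu^{-d}\|w_1\|_{L^2}$ and
$\|w_1-\zeta\|_{L^2}\preceq\mu\tau$. As $\alpha\mu^{-d}=\mu$, we conclude
$\|w_1\|_{L^2}\preceq\tau\mu$.

\emph{Step 3. The new reference.} In the interior case let $\ell$ be the
first-order Taylor polynomial of $w_0$ at $0$. In the boundary case we have
$\nabla w_0(0)=a'\otimes\nu$, and we let $\ell=a'\sfd$. Put $w'=w-\ell$. For
$\theta\le\frac14$,
\begin{equation}\label{eq:wprime}
 \int_{\Omega'\cap B_{2\theta}}|w'|^2\preceq\tau^2(\theta^{d+4}+\mu^2).
\end{equation}
Define $S_1$ by $\Phi(S_1)=\Phi(S_0)+e(w_0)(0)$. In the boundary case this
equals $\sym((a+a')\otimes\nu)$, as required. For $U_1=(S_1-S_0)/s$,
\eqref{eq:Point} gives $\sfn(U_1)\preceq\tau|U_1|$, so $|U_1|\le\frac14$ for
small $\kappa$. Hence $s_1=\langle S_1\rangle$ satisfies
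$\frac34s\le s_1\le\frac54s$.

Let $U'$ and $g'$ be formed with $S_1$ in place of $S_0$. Then
$|e(w')-g'|\preceq\tau\alpha$, and \eqref{eq:w} holds for $w'$ and $U'$. If
$|U'|>1$, then $|U|>\frac12$ and $|U'|\le2|U|$. Therefore
$\int_{\{|U'|>1\}}|U'|\le C\tau^2$.

\emph{Step 4. Caccioppoli inequality.} Let $\xi$ be a cut-off function between
$B_\theta$ and $B_{2\theta}$. Testing \eqref{eq:Small} with $\xi^2w'$ gives
\[
 \int\xi^2U':g'=\int\xi^2U':(g'-e(w'))-\int\frac f{s_1}:\nabla(\xi^2w')
 -2\int\xi\,U':(w'\otimes\nabla\xi).
\]
The first two terms on the right, and the part of the third where $|U'|>1$, are
$\preceq\tau^2\mu/\theta$. The remaining part is at most
$2(\int\xi^2\sfn(U'))^{1/2}\|w'\otimes\nabla\xi\|_{L^2}$. With
\eqref{eq:Point}, \eqref{eq:wprime} and Young's inequality we arrive at
\[
 \theta^{-d}\int_{\Omega'\cap B_\theta}\sfn(U')\le
 \Gamma\,\tau^2\big(\theta^2+\theta^{-d-2}\mu\big),\qquad
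 \Gamma=(C\Lambda(S_0))^C\ge1 .
\]
Choose $\theta=1/(4\sqrt\Gamma)$. For small $\kappa$ the right-hand side is at
most $\tau^2/2\le\kappa^2s_1^{-2\gamma}$. In the boundary case we also have
$\theta r\le\kappa^2/s_1$.
\end{proof}

\subsection{Proof of the stress estimate}

\begin{proof}[Proof of Theorem \ref{th:BMO}]
For $S_0=0$, \eqref{eq:Point} gives $|e|^2\le C\sfn(S)\le C^2S:e$. Testing
\eqref{eq:Small} with $v$ and using (T1) therefore yields
$\int_\Omega(\sfn(S)+|\nabla v|^2)\le C\eps_0^2$.

Fix $\kappa_1$ such that Lemma \ref{le:Flat} holds with $\gamma=\frac78$. Let
$\kappa_2\le\kappa_1$ be so small that it holds with $\gamma=\frac{15}{16}$, and
put $r_0=\kappa_2^2$. Let $\eps_0$ be small, depending on $\kappa_2$. Then, with
reference $0$, all boundary balls of radius $r_0$ are
$(\kappa_2,\frac{15}{16})$-flat, and all interior balls of radius at least
$r_0/2$ are $(\kappa_1,\frac78)$-flat.

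Let $x\in\Omega$ have distance $\varrho<r_0/2$ from $\partial\Omega$, attained
at $x_0$. Iterating Lemma \ref{le:Flat} at $x_0$, we find a
$(\kappa_2,\frac{15}{16})$-flat ball $B_r(x_0)$ with $\theta r<2\varrho\le r$.
With its reference stress,
\[
 \varrho^{-d}\int_{B_\varrho(x)}\sfn(U)\le(2/\theta)^d\kappa_2^2s^{-15/8}
 \le C\kappa_2^2s^{-7/4}.
\]
We fix $\kappa_2$ with $C\kappa_2^2\le\kappa_1^2$. Then the largest interior
ball around any point of $\Omega$ is $(\kappa_1,\frac78)$-flat.

Iterating the lemma once more, every ball $B\subset\Omega$ lies between
$B_{\theta r}$ and $B_r$ for some concentric $(\kappa_1,\frac78)$-flat interior
ball $B_r$. With its reference stress we have
$|b^m-s^{m/4}|\le s^{3/4}|U|$ for $m=1,3$. By \eqref{eq:w}, the mean
oscillations of $b$, $b^3$ and $\nabla v$ on $B$ are thus $\preceq s^{-1/8}$.
This is bounded uniformly in $S_0$. The $L^q$ bounds follow from (T2).
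\end{proof}

The constant $c_0$ in Lemma \ref{le:Rescale} does not depend on $A$. With the
corresponding $\eps_0$ we can therefore fix
\begin{equation}\label{eq:A}
 A=4/\eps_0^2 .
\end{equation}

\section{Osgood continuity of the velocity}\label{se:Osgood}

Let $y_1,y_2\in\bfY_\lambda$, $F_i=\nabla y_i$ and $J_i=\det F_i$. Constants may
now depend on $\lambda$, $\Omega$ and the material, but not on $y_1$, $y_2$ or
the index $j$, which is always assumed to be sufficiently large. We put
\[
 M=M_j,\qquad\eps=\eps_j=M_{j+4}^{-1/8},
\]
and write $a_1\lesssim a_2$ for $a_1\le CM^Ca_2$. Because $\eps$ is so small,
powers of $M$ will be harmless.

\subsection{Truncation at the level $M_j$}

The good and the bad material points are
\[
 \calG=\{X\mid h(F_1)\le A^{2j},\ h(F_2)\le A^{2j}\},\qquad
 \calB=\Omega\setminus\calG .
\]
Since $A^{2j}\ge\lambda A^{j+4}$, we have $|\calB|\le2\lambda\eps^8$. On $\calG$
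the constitutive functions and their Lipschitz constants are bounded by
$M_{j-1}$.

We identify a spatial field in the configuration $y_i$ with its composition with
$y_i$. The norm $\|\cdot\|_p$ refers to $\mathrm dX$, and $\|\cdot\|_{p,i}$ to
$\mathrm dx=J_i\,\mathrm dX$. A field $g$ is \emph{tempered} if
$\|g\|_k\lesssim1$ for each fixed $k<\infty$. By Lemma \ref{le:Y} this notion is
the same for all three measures, and products of tempered fields are tempered.
For tempered $g$ and $p\le4$, H\"older's inequality gives
\begin{equation}\label{eq:Rules}
 \|\mathbf 1_\calB g\|_p+\|\mathbf 1_\calB g\|_{p,i}\lesssim\eps,\qquad
 \|g\|_{p,i}\lesssim\|g\|_p+\eps,\qquad\|g\|_p\lesssim\|g\|_{p,i}+\eps .
\end{equation}
These rules will be used without further mention.

On $y_i(\calB)$ we replace $T_{y_i}$ by $0$ and $\bbD_{y_i}$ by the identity.
Let $v_i$ be the minimizer of the resulting functional, and let $\sigma_i$ be
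its stress. We set
\[
 L_i=\nabla v_i,\quad e_i=e(v_i),\quad S_i=\Phi_j^{-1}(A^{-j}e_i),\quad
 b_i=\langle S_i\rangle^{1/4},\quad b=\max\{b_1,b_2\}.
\]

\begin{lemma}[The truncated problems]\label{le:Trunc}\mbox{}
\begin{enumerate}
\item[(a)] In the configuration $y_i$ we have $[b_i]\le C$ and
 $[L_i]\lesssim1$, as well as $\|b_i^3\|_{q,i}\le Cq$ and
 $\|L_i\|_{q,i}\lesssim q$, uniformly in $q\ge1$.
\item[(b)] Let $\Pi=\bbD(F_1)(e_2-e_1)+\rmD\Psi(e_2)-\rmD\Psi(e_1)$ and
 $\calD=\Pi:(e_2-e_1)$. Then $|e_i|+|\sigma_i|\lesssim b^4$ on $\Omega$, and on
 $\calG$
 \[
  |\Pi|\lesssim b^4,\qquad b^2|e_2-e_1|^2\lesssim\calD,\qquad
  |\Pi|\lesssim b^3\sqrt\calD .
 \]
\item[(c)] With $\bar v_i=v[y_i]$ and $\bar e_i=e(\bar v_i)$ we have
 \[
  \|\nabla\bar v_i-L_i\|_{2,i}^2+
  \int_\Omega\big(\rmD\Psi(\bar e_i)-\rmD\Psi(e_i)\big):(\bar e_i-e_i)\dd x
  \lesssim\eps^2 .
 \]
\end{enumerate}
\end{lemma}

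\begin{proof}
(a) Lemma \ref{le:Rescale} and \eqref{eq:A} give
\begin{equation}\label{eq:Close}
 \big|M^{-1}\varphi^{-1}(|e_i|)-|S_i|\big|\le A^{-1/2}=\eps_0/2,
\end{equation}
and the left-hand side vanishes where $|S_i|\ge A^{-1/2}$. Hence
$\sigma_i=M(S_i+f)$ with
\[
 |f|\le\frac{\eps_0}2+\frac{\varphi^{-1}(r_*+1)+M_{j-1}(1+|e_i|)}{M_j}
 \le\eps_0\big(1+A^{-j}|e_i|\big),
\]
because $A^jM_{j-1}/M_j\to0$. By Lemma \ref{le:J}(b), Theorem \ref{th:BMO}
applies to $A^{-j}v_i$ and $\Phi_j$.

(b) By \eqref{eq:Close} we have
$|\rmD\Psi(e_i)|\le\varphi^{-1}(|e_i|)\le Mb_i^4$, and tameness gives
$|e_i|\le A^j\Lambda(S_i)$. This proves the bounds by $b^4$. Since $\beta$ is
nondecreasing,
\[
 \big(\rmD\Psi(e_2)-\rmD\Psi(e_1)\big):(e_2-e_1)\ge
 \tfrac12\big(\beta(|e_1|)+\beta(|e_2|)\big)|e_2-e_1|^2 .
\]
Where $|S_i|\ge1$ we have $|e_i|\ge A^j\eta(1)\ge r_*+1$, and so
\[
 \beta(|e_i|)=M|S_i|/|e_i|\ge|S_i|/\Lambda(S_i)\ge b_i^2/C .
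\]
Together with $\bbD(F_1)\ge1/M$ this gives the lower bound for $\calD$.

Finally, $\Pi=\mathbb H(e_2-e_1)$ with the symmetric positive operator
$\mathbb H=\bbD(F_1)+\int_0^1\rmD^2\Psi(e_1+t(e_2-e_1))\dd t$. Thus
$|\Pi|^2\le|\mathbb H|\,\calD$. Concavity of $\varphi$ and \eqref{eq:eta} show
that on this segment
\[
 |\rmD^2\Psi|\le C+\frac C{\varphi'(Mb^4)}\le C+\frac{CM}{\eta'(b^4)}\lesssim b^6 .
\]

(c) Subtract the equations for $\bar v_i$ and $v_i$, and test with
$\bar v_i-v_i$, which \eqref{eq:Test} allows. The difference of the coefficients
produces a tempered stress supported in $\calB$. Its $L^2$ norm is
$\lesssim\eps$. The truncated viscosity tensor is at least $1/M$, so the claim
follows from (T1).
\end{proof}

\begin{corollary}[Integrability of the true stress]\label{co:Stress}
For $y\in\bfY_\lambda$ and $k<\infty$ we have
$\|\sigma[y]\|_{L^k}\le C(k,\lambda)$.
\end{corollary}

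\begin{proof}
Take $y_1=y_2=y$ and $s\in[M_{j+1},M_{j+2}]$. Where $|\rmD\Psi(\bar e_1)|>2s$
and $|\rmD\Psi(e_1)|\le s$, the integrand in Lemma \ref{le:Trunc}(c) is at least
$s(\varphi(2s)-\varphi(s))\ge1$. Since $|\rmD\Psi(e_1)|\le M_jb_1^4$, we find
\[
 \big|\{|\rmD\Psi(\bar e_1)|>2s\}\big|\le C_k(M_j/s)^{2k}+CM_j^C\eps_j^2
 \le C_k's^{-k}.
\]
This holds for all $k$ and all large $s$. The other parts of $\sigma[y]$ are
controlled by Lemmas \ref{le:Y} and \ref{le:J}(c).
\end{proof}

\subsection{Comparison of two velocities}

We need to estimate $N=L_2-L_1$. Its two parts have bounded mean oscillation in
different configurations. The next lemma brings this information to the
reference configuration.

\begin{lemma}[Interpolation]\label{le:Interp}
We have $\|N\|_4^2\lesssim\|N\|_2+\eps$.
\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be a cube of side $r$, and let $(\cdot)_K$ denote the mean
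over $K$. By Morrey's inequality, $y_i(K)$ lies in a ball $B'$ of radius
$Cr\,(|F_i|^{2d})_K^{1/(2d)}$. Extend $L_i$ by (T2), and let $c$ be its mean over
$B'$. The Cauchy--Schwarz inequality gives
\[
 (|L_i\circ y_i-c|)_K\le\Big(r^{-d}\int_{B'}|L_i-c|^2\dd x\Big)^{1/2}
 (J_i^{-1})_K^{1/2}\lesssim\big(\ee^{2dh(F_i)}\big)_K .
\]
Let $\calM$ be the Hardy--Littlewood maximal operator. It follows that
$N^\#\lesssim1+m$, where
\[
 m=\calM\big(\mathbf 1_\calB(\ee^{2dh(F_1)}+\ee^{2dh(F_2)})\big),\qquad
 \|m\|_4\lesssim\eps .
\]
Also $N^\#\le2\calM N$. Distinguishing the cases $m\le1$ and $m>1$, we get
$N^\#\lesssim(\calM N)^{1/2}+m$. Now (T4) and the bound
$\|N\|_1\lesssim\|N\|_2^{1/2}$, valid because $N$ is tempered, give
$\|N\|_4\lesssim\|N\|_2^{1/2}+\eps$.
\end{proof}

\begin{proposition}[Estimate at the level $M_j$]\label{pr:Level}
Let $\delta=\|F_2-F_1\|_2$. Uniformly in $q\ge4$ we have
\[
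 \|\nabla\bfV(y_2)-\nabla\bfV(y_1)\|_2\lesssim\rho:=q\big(\delta^{1-2/q}+\eps\big).
\]
\end{proposition}

\begin{proof}
Except in $\nabla\bfV$, derivatives are taken in the configuration $y_1$. Let
$z=y_2\circ y_1^{-1}$ and $Z=\nabla(z-\id)=F_2F_1^{-1}-I$. Define
$p\in{]2,4]}$ by $\frac1p+\frac1q=\frac12$.

\emph{Step 1. Yudovich's interpolation.} On $\calG$ we have
$|Z|\lesssim\min\{1,|F_2-F_1|\}$, so $\|Z\|_{p,1}\lesssim\rho/q$. By Lemma
\ref{le:Trunc}(a), $\|\mathbf 1_\calG b^3\|_q\lesssim q$. For tempered $g$,
H\"older's inequality therefore gives
\begin{equation}\label{eq:Yud}
 \|b^3g\|_2\lesssim q\|g\|_{p,1}+\eps,\qquad\text{and in particular}\qquad
 \|b^3Z\|_2\lesssim\rho .
\end{equation}

\emph{Step 2. A test function without the vorticity term.} We construct
$u\in\bigcap_kW_0^{1,k}$ and a tempered $Q$ with
\begin{equation}\label{eq:u}
 \nabla u=N(I+Z)-Q,\qquad\|b^3Q\|_2\lesssim\rho .
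\end{equation}
The difference $u_0=v_2\circ z-v_1$ has the gradient $N(I+Z)+L_1Z$, whose last
term is too large. Extend $u_0$ and $Z$ by zero, and $L_1$ by (T2). Let
$\bbP=\nabla\Delta^{-1}\Div$ act on the rows of a matrix field on $\R^d$, so
that $\bbP Z=Z$. Put
\[
 \psi=\Delta^{-1}\Div(L_1Z),\qquad
 Q_0=\nabla\psi-L_1Z=\bbP(L_1Z)-L_1\bbP Z .
\]
By (T3), $\|Q_0\|_{L^p(\R^d)}\lesssim\|Z\|_{p,1}$.

Fix a ball $O\supset\overline\Omega$. We have $\nabla\psi=Q_0$ outside $\Omega$,
and $\|\psi\|_{L^1(O)}\le C\|L_1Z\|_{1,1}\lesssim\|Z\|_{p,1}$. Hence
$\|\psi\|_{W^{1,p}(O\setminus\overline\Omega)}\lesssim\|Z\|_{p,1}$. Let
$\tilde\psi$ extend $\psi|_{O\setminus\overline\Omega}$ to $O$, using a fixed
extension operator that is bounded on all $W^{1,k}$. Then
$u=u_0-\psi+\tilde\psi$ vanishes on $O\setminus\Omega$, and
$Q=Q_0-\nabla\tilde\psi$ is tempered with $\|Q\|_{p,1}\lesssim\rho/q$. So
\eqref{eq:u} follows from \eqref{eq:Yud}.

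\emph{Step 3. Weighted Korn inequality.} We claim that
\begin{equation}\label{eq:Korn}
 \|bN\|_2\lesssim\|b(e_2-e_1)\|_2+\rho .
\end{equation}
By (T1), $b_1\nabla u=\calK(b_1e(u))+(b_1\calK-\calK b_1)e(u)$. Since $b_1\ge1$
and $[b_1]\le C$, (T2) and (T3) give
$\|b_1\nabla u\|_{2,1}\le C\|b_1e(u)\|_{2,1}$. We insert
\[
 N=(\nabla u+Q)(I+Z)^{-1},\qquad e(u)=e_2-e_1+\sym(NZ-Q),
\]
and obtain
\[
 \|b_1N\|_2\lesssim\|b_1(e_2-e_1)\|_2+\|N\|_4\|b_1Z\|_4+\rho .
\]
As $|Z|\lesssim1$ on $\calG$, we have
$\|b_1Z\|_4^2\lesssim\|b^3Z\|_2+\eps\lesssim\rho$. By Lemma \ref{le:Interp} the
middle term is thus $\lesssim(\|b_1N\|_2+\rho)^{1/2}\rho^{1/2}$, and Young's
inequality absorbs it. This proves the claim for $\|b_1N\|_2$. Exchanging $y_1$
and $y_2$ leaves $\calG$, $b$ and $\rho$ unchanged, and proves it for
$\|b_2N\|_2$.

\emph{Step 4. Monotonicity.} Both $\sigma_i$ are tempered and divergence-free in
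their own configurations. Testing with $u$ and with $u\circ z^{-1}$,
respectively, gives
\[
 \int_\Omega P:\nabla u\;J_1\dd X=0\quad\text{with }P=\sigma_2\cof(I+Z)-\sigma_1 .
\]
On $\calG$, the Lipschitz bounds for $T$ and $\bbD$ and Lemma \ref{le:Trunc}(b)
yield $|P-\Pi|\lesssim b^4|Z|$. Since $\Pi$ is symmetric, $\Pi:N=\calD$, and
hence
\[
 P:\nabla u=\calD+\Pi:(NZ)-\Pi:Q+(P-\Pi):\nabla u .
\]
Using Lemma \ref{le:Trunc}(b) again, we find on $\calG$
\[
 |P:\nabla u-\calD|\lesssim b^3|Z|\,\big(b|N|+b|Q|\big)+\sqrt\calD\;b^3|Q| .
\]
The integral of $|P:\nabla u|J_1$ over $\calB$ is $\lesssim\eps^2$. Let
$\Xi^2=\int_\calG\calD\,J_1\dd X$. By \eqref{eq:Yud} and \eqref{eq:u},
\[
 \Xi^2\lesssim\rho\,\big(\|bN\|_2+\rho\big)+\Xi\,\rho .
\]
On the other hand, \eqref{eq:Korn} and Lemma \ref{le:Trunc}(b) give
$\|bN\|_2\lesssim\Xi+\rho$. Therefore $\Xi\lesssim\rho$ and
$\|N\|_2\lesssim\rho$.

\emph{Step 5. Conclusion.} Lemma \ref{le:Trunc}(c) gives
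$\|\nabla\bfV(y_i)-L_iF_i\|_2\lesssim\eps$. Moreover,
$L_2F_2-L_1F_1=NF_2+L_1ZF_1$ and
$\|L_1Z\|_{2,1}\le\|L_1\|_{q,1}\|Z\|_{p,1}\lesssim\rho$. Together with Step 4
this proves the estimate.
\end{proof}

It remains to adapt the level $j$ and the exponent $q$ to $\delta$. We put
\[
 \omega(\delta)=\delta\,\log\tfrac1\delta\,\log\log\tfrac1\delta,\qquad\omega(0)=0 .
\]

\begin{theorem}[Osgood estimate]\label{th:Osgood}
For each $\lambda$ there is $\delta_\lambda>0$ such that all
$y_1,y_2\in\bfY_\lambda$ with
$\delta=\|\nabla y_1-\nabla y_2\|_{L^2}\le\delta_\lambda$ satisfy
\[
 \|\nabla\bfV(y_1)-\nabla\bfV(y_2)\|_{L^2}\le\omega(\delta).
\]
\end{theorem}

\begin{proof}
For small $\delta>0$ choose $j$ with $\eps_j<\delta\le\eps_{j-1}$, and let
$q=\log(1/\delta)$. Proposition \ref{pr:Level} bounds the left-hand side by
$CM_j^C\delta\log(1/\delta)$. By \eqref{eq:Mj} we have
$\log(1/\delta)\ge\frac18\log M_{j+3}\ge M_{j+2}/8$. Hence
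$\log\log(1/\delta)\ge\ee^{M_j}-3\ge CM_j^C$ if $j$ is large, that is, if
$\delta$ is small.
\end{proof}

\section{The semiflow and its characterizations}\label{se:Flow}

We assume \eqref{eq:Ass} and let $\beta$ be given by \eqref{eq:Mj},
\eqref{eq:beta} and \eqref{eq:A}. Lemma \ref{le:Inv} shows that along every
admissible curve, for a.a.\ $t$,
\begin{equation}\label{eq:Chain}
 \frac{\mathrm d}{\mathrm dt}\calE(y)+\calR(y,\dot y)=\calJ_y(v)\quad
 \text{with }v=\dot y\circ y^{-1}.
\end{equation}

\subsection{Construction and stability}

\begin{theorem}[Global semiflow]\label{th:Semiflow}
For every $y_0\in\bfY$ there is exactly one admissible curve
$y(t)=\sfS_t(y_0)$, $t\ge0$, with $y(0)=y_0$ and $\dot y=\bfV(y)$ a.e. The maps
$\sfS_t:\bfY\to\bfY$ form a semigroup, and $y\in C^1({[0,\infty[};W^{1,k})$ for
all $k<\infty$.

For all $\lambda$ and $t_*$ there are $\lambda'$ and $\Delta>0$ such that, for
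$t\in[0,t_*]$, we have $\sfS_t(\bfY_\lambda)\subset\bfY_{\lambda'}$ and
\begin{equation}\label{eq:Stab}
 \|\nabla\sfS_t(y_0)-\nabla\sfS_t(\tilde y_0)\|_{L^2}\le
 \exp\big(-|\log\delta_0|^{\exp(-t)}\big)
\end{equation}
whenever $y_0,\tilde y_0\in\bfY_\lambda$ and
$\delta_0=\|\nabla y_0-\nabla\tilde y_0\|_{L^2}\le\Delta$.
\end{theorem}

\begin{proof}
\emph{Step 1. Approximate solutions.} Let $y_0\in\bfY_\lambda$ and
$\kappa\in{]0,1]}$. An admissible curve on an interval ${[0,t_1[}$ starting at
$y_0$ is a \emph{$\kappa$-solution} if $\calJ_y(v)\le\min\calJ_y+\kappa$ for
a.a.\ $t$. Since $\min\calJ_y\le0$, identity \eqref{eq:Chain} gives
\[
 \int_0^t\calR(y,\dot y)\dd t'\le\calE(y_0)-\inf\calE+t .
\]
The energy is bounded on $\bfY_\lambda$. So Lemmas \ref{le:Inv} and
\ref{le:J}(c) show that, for a.a.\ $t<\min\{t_1,t_*\}$,
\begin{equation}\label{eq:Approx}
 y(t)\in\bfY_{\lambda'},\qquad\|\nabla\dot y\|_{L^2}\le C,\qquad
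 \|\nabla\dot y-\nabla\bfV(y)\|_{L^2}\le C\kappa^{1/14},
\end{equation}
where $\lambda'$ and $C$ depend only on $\lambda$ and $t_*$.

\emph{Step 2. Global $\kappa$-solutions exist.} Given $\bar y\in\bfY_{\lambda'}$,
Lemma \ref{le:J}(a) provides $w\in C_c^\infty(\Omega)$ with
$\calJ_{\bar y}(w)<\min\calJ_{\bar y}+\kappa$. Let $\zeta_t$ be the flow of $w$.
The curve $y(t)=\zeta_t\circ\bar y$ has spatial velocity $w$ and lies in
$\bfY_{\lambda'+1}$ for small $t$. The function
$t\mapsto\calJ_{y(t)}(w)-\min\calJ_{y(t)}$ is continuous. Hence this curve is a
$\kappa$-solution starting at $\bar y$ for a short time.

By Zorn's lemma there is a $\kappa$-solution from $y_0$ that has no proper
extension. If its end time $t_1$ were finite, it would have a limit
$\bar y\in\bfY_{\lambda'}$ at $t_1$, by \eqref{eq:Approx} and Lemma \ref{le:Y}.
It could then be continued. Thus $t_1=\infty$.

\emph{Step 3. Convergence.} Let $\delta(t)$ be the $L^2$ distance between the
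gradients of a $\kappa$-solution and a $\kappa'$-solution, where
$\kappa'\le\kappa$. Then $\delta(0)=0$, and Theorem \ref{th:Osgood} gives
\[
 \dot\delta\le\omega(\delta)+2C\kappa^{1/14}
\]
on $[0,t_*]$, as long as $\delta\le\delta_{\lambda'}$. The modulus $\omega$ is
increasing near $0$, and $1/\omega$ is not integrable there. By Osgood's lemma,
$\sup_{[0,t_*]}\delta\to0$ as $\kappa\to0$. The approximations therefore
converge in $C([0,t_*];H^1)$ to a curve $y$ in $\bfY_{\lambda'}$, and
$y(t)=y_0+\int_0^t\bfV(y)\dd t'$.

On $\bfY_{\lambda'}$ the map $\bfV$ is continuous into $H^1$ and bounded in
every $W^{1,k}$. Hence $y\in C^1([0,t_*];W^{1,k})$. The curve is admissible
because $\calR(y,\dot y)\le-\int T_y:\nabla v[y]\le C$.

\emph{Step 4. Uniqueness and stability.} Every admissible solution is a
$1$-solution, so it stays in $\bfY_{\lambda'}$ on $[0,t_*]$. For two of them we
have $\dot\delta\le\omega(\delta)$ while $\delta\le\delta_{\lambda'}$. The
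right-hand side of \eqref{eq:Stab} solves the corresponding equation, and it
stays below $\delta_{\lambda'}$ on $[0,t_*]$ if $\Delta$ is small. This gives
\eqref{eq:Stab}, and uniqueness for $\delta_0=0$. The semigroup property follows
from uniqueness.
\end{proof}

\subsection{Weak solutions and curves of maximal slope}

We finally show that uniqueness holds in the natural class of weak solutions. No
energy inequality and no higher integrability are assumed in it.

\begin{definition}[Notions of solution]
Let $y\in\mathrm{AC}_{\rm loc}({[0,\infty[};H^1)$ be a curve of deformations
with $y(0)\in\bfY$.

It is a \emph{weak solution} if the dissipation rate
$J(\bbD(F)e:e+\beta(|e|)|e|^2)$ is integrable over $[0,t_*]\times\Omega$ for all
$t_*$, and if for a.a.\ $t$ the stress $\sigma$ from \eqref{eq:Cauchy} satisfies
\[
 \int_\Omega J\,\sigma:(\nabla\phi)(y)\dd X=0\quad
 \text{for all }\phi\in C_c^\infty(\Omega;\R^d).
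\]

It is a \emph{curve of maximal slope} if it is admissible and, for all $t>0$,
\begin{equation}\label{eq:EDI}
 \calE(y(t))+\int_0^t\Big(\calR(y,\dot y)+\calR^*\big(y,-\rmD\calE(y)\big)\Big)
 \dd t'\le\calE(y(0)).
\end{equation}
Here
\[
 \calR^*\big(y,-\rmD\calE(y)\big)=\sup_{u\in\bfU}
 \Big(-\int_\Omega T_y:\nabla u\dd x-\calR(y,u\circ y)\Big)=-\min\calJ_y .
\]
\end{definition}

As in \cite{MS}, the second notion is formulated with the dissipation potentials
rather than with the metric speed and slope of \cite{AGS}.

\begin{theorem}[Characterizations and uniqueness]\label{th:Char}
For a curve $y$ as in the definition, the following are equivalent:
\begin{enumerate}
\item[(i)] $y(t)=\sfS_t(y(0))$ for all $t\ge0$;
\item[(ii)] $y$ is a weak solution;
\item[(iii)] $y$ is a curve of maximal slope.
\end{enumerate}
In this case \eqref{eq:EDI} holds with equality. Moreover, the Piola stress
$\sigma\cof F$ is bounded in every $L^k(\Omega)$ on bounded time intervals, and
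\eqref{eq:KV} holds in distributions for every $t\ge0$.
\end{theorem}

\begin{proof}
In each of the three cases $y$ is admissible. For (ii) this follows from
$\Psi(e)\le\beta(|e|)|e|^2$. By Lemma \ref{le:Inv}, $y$ stays in some
$\bfY_{\lambda'}$ on bounded time intervals, and $v=\dot y\circ y^{-1}\in\bfU$
a.e. By Theorem \ref{th:Semiflow}, (i) holds if and only if $v$ minimizes
$\calJ_y$ for a.a.\ $t$.

By Lemma \ref{le:J}(b), (ii) implies this minimality. Conversely, minimality
gives $\Div\sigma=0$. Taking $u=v$ in \eqref{eq:Test} then shows that the total
dissipation rate equals $-\int T_y:\nabla v$, which is locally bounded in time.
So (i) and (ii) are equivalent.

By \eqref{eq:Chain}, the left-hand side of \eqref{eq:EDI} minus the right-hand
side equals
\[
 \int_0^t\big(\calJ_y(v)-\min\calJ_y\big)\dd t'\ \ge\ 0 .
\]
So (iii) is equivalent to minimality as well, and it forces equality in
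\eqref{eq:EDI}.

The bound for the Piola stress follows from Corollary \ref{co:Stress} and Lemma
\ref{le:Y}. It allows us to test $\Div\sigma=0$ with $\phi\circ y^{-1}$ for
$\phi\in C_c^\infty(\Omega;\R^d)$, which gives \eqref{eq:KV}.
\end{proof}

\begin{remark}[Scope of the result]\upshape
The proofs apply equally on a bounded time interval. Hence a weak solution of
the model with $\beta\equiv0$ that starts in $\bfY$ agrees with $\sfS_t(y_0)$
for as long as $|e|\le r_*$. Our estimates are not uniform as $r_*\to\infty$,
and they do not show that smooth data give smooth solutions. Inertia and
traction boundary conditions are not covered. Theorem \ref{th:BMO} needs small
forcing, which is the reason for the almost Newtonian ranges in
\eqref{eq:beta}. We do not know whether uniqueness holds for $d\ge3$ for every
law of sufficiently fast growth.
\end{remark}

\end{document}
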